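\documentclass{amsproc}
\usepackage{amssymb,amsmath}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Vol{{\rm Vol}}
\def\conv{{\rm conv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Projecting Lattice Polytopes of Degree $2$ onto Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Treutlein proved that Scott's bound for the volume of a lattice polygon
holds for lattice polytopes of degree $2$ in every dimension. We give a
short proof of his theorem, including the description of the exceptional
polytopes. A single projection reduces it to Scott's inequality. The proof
needs neither an induction on the dimension nor the classification of
polytopes of degree $1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\R^n$ be an $n$-dimensional lattice polytope, that is, a
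polytope with vertices in $\Z^n$. Its normalized volume $\Vol(P)$ is $n!$
times its Euclidean volume. We write $\Delta_n$ for the convex hull of $0$
and the unit vectors, $\cong$ for affine unimodular equivalence, and
$K^\circ$ for the relative interior of a convex set $K$. The standard
pyramid over $P$ is $\Pi(P)=\conv(P\times\{0\},(0,\ldots,0,1))$, and
$\Pi^{(k)}$ denotes $k\geq0$ iterations of this construction.

\medskip

By Pick's formula, a lattice polygon with $i$ interior and $\beta$ boundary
lattice points has normalized volume $2i+\beta-2$. Paul Scott \cite{Sc}
bounded $\beta$ in terms of $i$; see \cite{HS} for further proofs.

\begin{theorem}[Scott]\label{Scott}
Let $Q$ be a lattice polygon with $i\geq1$ interior and $\beta$ boundary
lattice points. Then $\beta\leq 2i+6$, unless $Q\cong3\Delta_2$, in which
case $i=1$ and $\beta=9$.
\end{theorem}

The extension to higher dimensions involves the polynomial
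$h^*_P(t)=(1-t)^{n+1}\sum_{k\geq0}|kP\cap\Z^n|t^k$, whose degree $d\leq n$
is called the degree of $P$. We use the following basic facts of Ehrhart
theory \cite[Chapters 3 and 4]{BR}. The first two coefficients are
$h_0^*=1$ and $h_1^*=|P\cap\Z^n|-n-1$, and $h^*_P(1)=\Vol(P)$. The first
multiple of $P$ with interior lattice points is $(n+1-d)P$, and it has
$h^*_d$ of them. Our subject is the following theorem of Jaron Treutlein
\cite{Tr}.

\begin{theorem}[Treutlein]\label{Deg2}
Let $P\subset\R^n$ be an $n$-dimensional lattice polytope of degree $2$,
and put $b=|P\cap\Z^n|$ and $i=|((n-1)P)^\circ\cap\Z^n|\geq1$. Either
$P\cong\Pi^{(n-2)}(3\Delta_2)$, and then $\Vol(P)=9$, $b=n+8$ and $i=1$, or
$P$ satisfies the three equivalent inequalities
\begin{align*}
(1)&\ \Vol(P)\leq4(i+1),\\
(2)&\ b\leq3i+n+4,\\
(3)&\ b\leq\tfrac34\Vol(P)+n+1.
\end{align*}
\end{theorem}

Treutlein argues by induction on $n$, starting from Theorem \ref{Scott}
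and distinguishing cases according to the facets of $P$. He uses Stanley's
monotonicity theorem, the classification of polytopes of degree at most $1$
by Victor Batyrev and Benjamin Nill \cite{BN1}, Howe's theorem on empty
three-dimensional polytopes, and results on neighbourly polytopes. The later
extensions in \cite{BH} and \cite{Ts} take Theorem \ref{Deg2} as an input,
and we know of no other proof.

Of these tools we keep only Theorem \ref{Scott}. Suppose that some $n-1$
lattice points of $P$ lie in no common facet. We project along their affine
hull and obtain a polygon. Rounding shows that it has at most $i$ interior
lattice points, and counting along the rays from the centre of the
projection shows that it has at least $b-i-n+2$ boundary lattice points.
Scott's inequality then gives (2). If there are no such $n-1$ points, a
direct argument gives the better bound $b\leq i+n$.

\medskip

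Some of these ideas have precedents. For Gorenstein polytopes, the
projection is the one along a special simplex in the sense of Christos
Athanasiadis \cite{At}, which was studied by Winfried Bruns and Tim R\"omer
\cite{BRo} and by Batyrev and Nill \cite{BN2}. The point configurations in
which any $n-1$ points lie in a facet were classified by Nill and Arnau
Padrol \cite{NP}. Lukas Katth\"an and Kohji Yanagawa \cite{KY} proved with
syzygies that a polytope of degree $2$ with $b>i+n$ has the integer
decomposition property. This implies the conclusion of Case 1 below, and the
index argument that ends Case 1 also appears in their paper. Lemma
\ref{inner} takes the place of Treutlein's count of interior points
\cite[Lemma 2.2]{Tr}. None of these results is used here.

\medskip

Section 2 contains two lemmas on triangulations, and Section 3 the proof of
Theorem \ref{Deg2}.

\section{Preparations}

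Let $P$ be as in Theorem \ref{Deg2}; in particular $n\geq2$. Since
$h^*_P(t)=1+(b-n-1)t+it^2$, we have
\begin{equation}\label{Pick}
\Vol(P)=b+i-n.
\end{equation}
Hence (1), (2) and (3) are equivalent. The polytope $\Pi^{(n-2)}(3\Delta_2)$
has volume $9$ and $10+(n-2)$ lattice points, so for it \eqref{Pick} gives
$i=1$. It remains to prove (2) for every other $P$.

\medskip

A triangulation of a lattice polytope is \emph{full} if its vertices are
exactly the lattice points of the polytope. One obtains such a triangulation
from any lattice triangulation by stellar subdivisions at the unused lattice
points. The first lemma is well known.

\begin{lemma}\label{tri}
Let $R$ be a lattice polytope of dimension $r\geq1$ with $m$ lattice points.
A full triangulation of $R$ has at least $m-r$ simplices of dimension $r$,
and at least $m-r-1$ simplices of dimension $r-1$ with barycentre in
$R^\circ$.
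\end{lemma}

\begin{proof}
Order the $N$ simplices of dimension $r$ so that each one after the first
shares a facet with an earlier one. Each one after the first adds at most
one new vertex, so $m\leq r+N$. The $N-1$ shared facets are distinct, and
their barycentres lie in $R^\circ$.
\end{proof}

We shall apply this to sections of $P$, whose vertices need not be lattice
points.

\begin{lemma}\label{inner}
Let $K$ be a polytope of dimension $r\geq1$ with $m$ lattice points, and
suppose that these span the affine hull of $K$. Put $\varepsilon=1$ if $K$
is a lattice polytope and $\varepsilon=0$ otherwise. Then $(rK)^\circ$
contains at least $m-r-\varepsilon$ lattice points.
\end{lemma}

\begin{proof}
Take a full triangulation of the convex hull $R$ of the $m$ points. If one
of its $(r-1)$-simplices has its barycentre in $K^\circ$, then the sum of
the $r$ vertices of this simplex is a lattice point of $(rK)^\circ$.
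Different simplices have different barycentres, so Lemma \ref{tri} provides
$m-r-1$ such points.

If $\varepsilon=0$, some point $y\in K$ lies strictly beyond a facet $F$ of
$R$. Then $F^\circ\subset K^\circ$, because $K$ contains $R$ on one side of
$F$ and $\conv(F,y)$ on the other. An $(r-1)$-simplex of the triangulation
lying in $F$ provides one more point.
\end{proof}

\section{The Proof of the Main Theorem}

Identify $P$ with $P\times\{1\}\subset\R^{n+1}$, let $C$ be the cone over
$P$, and call the last coordinate the height. Since $P$ has degree $2$,
every lattice point of $C^\circ$ has height at least $n-1$. Let $I$ be the
set of those of height $n-1$, so that $|I|=i$.

Call a set of lattice points of $P$ \emph{central} if no facet of $P$
contains it. A linear combination of lattice points of $P$ with positive
coefficients lies in $C^\circ$ if and only if these points form a central
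set. Taking their sum, we see that a central set has at least $n-1$
elements.

\medskip

\textbf{Case 1:} Every central set has at least $n$ elements.

\smallskip

Fix $x\in I$ and a full triangulation of $P$. Choose an $n$-simplex
$S=\conv(s_0,\ldots,s_n)$ of the triangulation whose cone contains $x$, and
put $\Lambda=\Z s_0+\cdots+\Z s_n$. If $x$ were in $\Lambda$, it would be a
sum of $n-1$ of the $s_j$, possibly with repetitions, and these would form a
central set. So $\Lambda\neq\Z^{n+1}$.

We claim that every lattice point $a=\sum c_js_j$ of $P$ lies in $\Lambda$.
Both
\[
\{a\}\cup\{s_j : c_j\leq0\}\qquad\text{and}\qquad\{s_j : c_j\geq0\}
\]
are central. Indeed, if a linear form $u$ is non-negative on $P$ and
vanishes on one of these sets, then $u(a)=\sum c_ju(s_j)$ forces $u(s_j)=0$
for all $j$, so $u=0$. Thus both sets have at least $n$ elements, which
means that at most two $c_j$ are positive and at most one is negative.
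Therefore $a$ lies in the plane of a triangular face of $S$. This triangle
has no lattice points besides its vertices, so by Pick's formula its
vertices are an affine basis of the lattice in that plane. This proves the
claim.

The volume of a lattice $n$-simplex in $P$ is the index in $\Z^{n+1}$ of the
group generated by its vertices. By the claim it is at least $2$. Now
\eqref{Pick} and Lemma \ref{tri} give $b+i-n=\Vol(P)\geq2(b-n)$. Hence
$b\leq i+n$, and (2) holds.

\medskip

\textbf{Case 2:} There is a central set $\{v_1,\ldots,v_{n-1}\}$.

\smallskip

Put $x=v_1+\cdots+v_{n-1}\in I$. The $v_j$ are linearly independent, since
otherwise Carath\'eodory's theorem would express $x$ as a positive
combination of fewer of them and so give a smaller central set. Let $W$ be
their linear span, and choose a linear map $\pi:\R^{n+1}\to\R^2$ with kernel
$W$ and $\pi(\Z^{n+1})=\Z^2$. As $v_1$ has height $1$, the affine hull of
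$P$ is mapped onto $\R^2$. So
\[
Q:=\pi(P)
\]
is a lattice polygon, and $0=\pi\big(\frac{x}{n-1}\big)\in Q^\circ$. Let
$\beta$ be the number of its boundary lattice points.

\medskip

\textbf{(A)} \emph{$Q$ has at most $i$ interior lattice points.}

\smallskip

Let $q\in Q^\circ\cap\Z^2$. Then $q=\pi(tp)$ for some $p\in P$ and
$0\leq t<1$. A lattice point $y$ with $\pi(y)=q$ has the form
\[
y=tp+\lambda_1v_1+\cdots+\lambda_{n-1}v_{n-1},
\]
and by adding integer multiples of the $v_j$ we can arrange
$0<\lambda_j\leq1$ for all $j$. Then $y\in C+C^\circ=C^\circ$, and its
height $t+\sum\lambda_j$ is less than $n$. So $y\in I$ and $q\in\pi(I)$,
which proves (A).

For $q=0$ we may take $t=0$, and then $y\in I$ forces all $\lambda_j=1$.
Since we could start from any lattice point of $W$, this also shows
\begin{equation}\label{basis}
W\cap\Z^{n+1}=\Z v_1+\cdots+\Z v_{n-1}.
\end{equation}

\medskip

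\textbf{(B)} \emph{We have $b\leq i+\beta+n-2$.}

\smallskip

Let $\rho$ run through the distinct rays $\R_{\geq0}\,\pi(a)$, where $a$ is
a lattice point of $P\setminus W$, and put
\[
K_\rho:=P\cap\pi^{-1}(\rho).
\]
This is a polytope of dimension $n-1$, whose affine hull is spanned by
$v_1,\ldots,v_{n-1}$ and $a$. Let $b_\rho\geq1$ be the number of its lattice
points other than the $v_j$, and let $I_\rho$ be the set of lattice points
of $((n-1)K_\rho)^\circ$. Lemma \ref{inner} with $r=n-1$ and $m=b_\rho+n-1$
gives
\[
b_\rho\leq|I_\rho|+\varepsilon_\rho,
\]
where $\varepsilon_\rho=1$ if $K_\rho$ is a lattice polytope and
$\varepsilon_\rho=0$ otherwise.

Since $K_\rho$ contains the point $\frac{x}{n-1}$ of $P^\circ$, we have
$K_\rho^\circ\subset P^\circ$. Moreover
$\pi(K_\rho^\circ)\subset\rho\setminus\{0\}$. So the $I_\rho$ are pairwise
disjoint subsets of $I\setminus\{x\}$. If $\varepsilon_\rho=1$, then
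$\pi(K_\rho)=Q\cap\rho$ is a lattice segment, so $\rho$ leaves $Q$ at a
lattice point. This happens for at most $\beta$ rays. As every lattice point
of $P$ lies in some $K_\rho$, we obtain
\begin{equation}\label{count}
b-(n-1)\leq\sum_\rho b_\rho
\leq\sum_\rho|I_\rho|+\sum_\rho\varepsilon_\rho\leq(i-1)+\beta.
\end{equation}

\medskip

\textbf{(C)} \emph{If {\rm(2)} fails, then $P\cong\Pi^{(n-2)}(3\Delta_2)$.}

\smallskip

Let $b\geq3i+n+5$. Then $\beta\geq2i+7$ by (B). By (A) and Theorem
\ref{Scott}, this forces $Q\cong3\Delta_2$, $\beta=9$ and $i=1$. So equality
holds throughout \eqref{count}, all $I_\rho$ are empty, and there are nine
rays, each with $b_\rho=\varepsilon_\rho=1$. Thus each $K_\rho$ is the
convex hull of the $v_j$ and one further lattice point. It follows that over
each boundary lattice point of $Q$ there is exactly one point of $P$, and
that these nine points together with the $v_j$ are precisely the lattice
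points of $P$.

Let $a_0,a_1,a_2\in P$ be the points over the vertices of $Q$. Their convex
hull is mapped onto $Q$, so it contains all nine points. Put
$e_k=\frac13(a_k-a_0)$ for $k=1,2$. Then $\pi(e_1),\pi(e_2)$ is a basis of
$\Z^2$. The point $a_0+e_k\in P$ lies over a boundary lattice point of $Q$,
so $e_k\in\Z^{n+1}$. The lattice point $a_0+e_1+e_2\in P$ lies over the
interior of $Q$, so it is one of the $v_j$, say $v_1$. Hence
\[
P=\conv(a_0,\ a_0+3e_1,\ a_0+3e_2,\ v_2,\ldots,v_{n-1}).
\]
By \eqref{basis}, the vectors $e_1,e_2,v_1,\ldots,v_{n-1}$ form a basis of
$\Z^{n+1}$, and we may replace $v_1$ by $a_0$ in it. Therefore
$e_1,e_2,v_2-a_0,\ldots,v_{n-1}-a_0$ is a basis of $\Z^n\times\{0\}$, and
$P\cong\Pi^{(n-2)}(3\Delta_2)$. Theorem \ref{Deg2} follows.\qed

\begin{rem}
Steps (A) and (B) do not use Scott's theorem, and Case 1 occurs only if
$h_1^*(P)<h_2^*(P)$. So every lattice polytope $P$ of degree $2$ with
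$h_1^*(P)\geq h_2^*(P)$ has a lattice projection onto a polygon $Q$ with
\[
1\leq h_2^*(Q)\leq h_2^*(P)\qquad\text{and}\qquad
h_1^*(P)-h_2^*(P)\leq h_1^*(Q)-h_2^*(Q).
\]
For example, the unit cube in $\R^3$ projects along a main diagonal onto a
hexagon, and both have the $h^*$-polynomial $1+4t+t^2$.
\end{rem}

\end{document}
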